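# A short proof that posets of width three can be partitioned on-line into sixteen chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosek proved that posets of width 3 can be partitioned on-line into 16 chains. His proof passes through three auxiliary games, classifies the positions that can occur, and colours them case by case. We give a short proof in which the auxiliary games are not needed and the main case analysis is replaced by a single 3×3 array. The only result used without proof is Dilworth's theorem.

## 1. Introduction

The points of a poset arrive one at a time, each with its comparabilities to the earlier points. An *on-line algorithm* must assign each point to a chain immediately and irrevocably. Let $\operatorname{val}(w)$ be the least number of chains with which some on-line algorithm can partition every poset of width at most $w$. Clearly $\operatorname{val}(1)=1$.

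Kierstead [9] proved that $4w-3\le \operatorname{val}(w)\le(5^w-1)/4$, and Felsner [8] proved that $\operatorname{val}(2)=5$. The best known asymptotic upper bound is $w^{O(\log\log w)}$, due to Bosek and Krawczyk [6]. See [3] for a survey. For width 3, the best known upper bound is the main theorem of Bosek's thesis.

**Theorem (Bosek [2]).** $\operatorname{val}(3)\le 16$.

I know of no proof other than the one in [2]. It reduces the problem to a local game, then to a game on disjoint antichains, and then to a game on bipartite posets called cores. It lists the nine cores of width at most 3 and examines the ways of stacking two of them. Pairs of connected cores of width 3 alone take ten cases and fourteen explicit colourings. The papers [4, 5] give more compact forms of the reduction. They still construct an auxiliary poset by duplicating points and deleting comparabilities, and they do not reprove the bound 16.

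**What is new.** The proof below is simpler in two ways.

1. *One construction replaces the ten cases.* We take the addition table of $\mathbb Z_3$, permute one column to fit the lower core, and permute one row to fit the upper core (Lemma 1). The two adjustments do not interfere, so we need neither a list of cores nor their relative positions.
2. *The algorithm runs directly on the input poset.* We allow antichains to overlap and matchings to fix points. No points are duplicated and no comparabilities are deleted, and the whole reduction becomes one insertion step (Section 3).

**What is borrowed.** The plan comes from [2]: split the input by width, maintain a linearly ordered family of maximum antichains, and reserve a chain for each edge of a core, with two spare chains for $K_{3,3}$. Case 1 of Lemma 2 is essentially Bosek's treatment of disconnected cores, and the median in Section 3 is his lattice formula written in coordinates. All of this is proved below.

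The thesis also contains an independent result on up-growing interval orders, published in [1], which is not treated here.

## 2. Routing tokens

Let $w\in\{2,3\}$, and let $L,M,T$ be sets of size $w$. We view relations $G\subseteq L\times M$ and $H\subseteq M\times T$ as bipartite graphs. In this section the three sets are regarded as separate layers, even if they have common elements. Put
$$GH=\{(l,t): (l,m)\in G \text{ and } (m,t)\in H \text{ for some } m\in M\}.$$

A *token* is a copy of a pair $(l,t)\in L\times T$. To *route* it is to choose one *middle point* $m$ with $(l,m)\in G$ and $(m,t)\in H$. The token then *uses* these two edges, which are its *lower half* and its *upper half*.

For $w=3$, call a bipartite graph *dense* if all its degrees are at least 2. Equivalently, its missing pairs form a matching. Call it *critical* if exactly one pair is missing.

**Lemma 1.** *Let $w=3$, and let $G$ and $H$ be dense and not critical. Take one token for each of the nine pairs in $L\times T$. Then some of these tokens can be routed so that every edge of $G$ and of $H$ is used.*

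*Proof.* Extend the missing pairs of $G$ to a bijection between $L$ and $M$, and those of $H$ to a bijection between $M$ and $T$. Label $M$ with $0,1,2$, and carry the labels to $L$ and $T$ along these bijections. Then $G$ misses exactly the pairs $(i,i)$ for $i$ in some set $I$, and $H$ misses exactly the pairs $(j,j)$ for $j$ in some set $J$.

Neither $I$ nor $J$ has size 1. By symmetry assume $|I|\le|J|$, and choose the labels so that $I$ is $\emptyset$, $\{1,2\}$ or $\{0,1,2\}$.

Record the middle point of the token $(l,t)$ in row $l$ and column $t$ of an array. We need the symbols in row $l$ to be exactly the neighbours of $l$, and those in column $t$ to be exactly the neighbours of $t$. That is:

- row $i$ contains both symbols other than $i$, and contains $i$ if and only if $i\notin I$;
- column $j$ contains both symbols other than $j$, and contains $j$ if and only if $j\notin J$.

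Since $|J|\ne1$, some permutation $\pi$ of $\{0,1,2\}$ moves exactly the elements of $J$. Let $(a,b)=(1,2)$ if $I=\emptyset$, and $(a,b)=(2,1)$ otherwise. Take the array
$$
\begin{array}{c|ccc}
 &0&1&2\\ \hline
0&\pi(0)&\pi(1)&\pi(2)\\
1&a&2&0\\
2&b&0&1
\end{array}
$$
Column $j$ consists of $\pi(j)$ and the two symbols other than $j$, so every column is as required. Rows 1 and 2 are as required by the choice of $(a,b)$. So is row 0, unless $0\in I$.

If $0\in I$, then $I=J=\{0,1,2\}$. Erase the symbol 0 from row 0, leaving that token unrouted. Since $\pi(0)\neq0$, the erased symbol was in column 1 or 2, and each of these columns contains another 0. ∎

A *core* is a bipartite graph that is a nonempty union of perfect matchings. A multiset of pairs *supplies* a bipartite graph $F$ if

- it contains every edge of $F$, and
- when $F=K_{3,3}$, it contains two disjoint edges of $F$ at least twice each.

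**Lemma 2.** *Let $w\in\{2,3\}$, let $G$ and $H$ be cores, and take a multiset of tokens that supplies $GH$. Then some of the tokens can be routed so that their lower halves supply $G$ and their upper halves supply $H$.*

*Proof.* Select one *ordinary* token for each edge of $GH$. If $GH=K_{3,3}$, select two further tokens on disjoint edges, and call them *spares*.

A core has no isolated vertices. Moreover:

(∗) *In a core, an edge with an end of degree 1 is a whole component.*

Indeed, such an edge lies in every perfect matching, so no other edge of the core meets it.

**Case 1: $w=2$, or one of $G,H$ has a vertex of degree 1.**

A core with two vertices on each side is a matching or a 4-cycle. By (∗) and symmetry, we may therefore assume that the components of $G$ are single edges and at most one 4-cycle.

If every ordinary token has only one possible middle point, route them all. Then every path from $L$ through $M$ to $T$ is used, and hence so is every edge.

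Otherwise $G$ has a 4-cycle $\{l,l'\}\times\{m,m'\}$, where $m$ and $m'$ have a common neighbour $t_0\in T$. Route the following distinct ordinary tokens:

- through $m$: the token $(l,t_0)$, and $(l',t)$ for every neighbour $t\ne t_0$ of $m$ in $H$;
- through $m'$: the token $(l',t_0)$, and $(l,t)$ for every neighbour $t\ne t_0$ of $m'$ in $H$.

By (∗), each of $m,m'$ has a neighbour other than $t_0$ in $H$. Thus all edges at $m$ and $m'$ are used. If $w=3$, the remaining component of $G$ is an edge $(l'',m'')$. Route $(l'',t)$ through $m''$ for every neighbour $t$ of $m''$ in $H$.

In either event all edges are now used, and $G\ne K_{3,3}$. If $H=K_{3,3}$, then $GH=K_{3,3}$, and we route the spares along one perfect matching of $G$. Their upper halves are disjoint, as required.

**Case 2: $w=3$, and both $G$ and $H$ are dense.**

Any two 2-element subsets of $M$ meet, so $GH=K_{3,3}$. We first route the spares so that:

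(a) in each critical graph among $G,H$, some spare uses an edge disjoint from the missing pair;

(b) if $G$ or $H$ is complete, the two spares have different middle points.

Suppose both graphs are critical. Route both spares through a point of $M$ that lies in neither missing pair. The spares have different lower ends and different upper ends, so (a) holds. Condition (b) is vacuous.

Otherwise, assume by symmetry that $H$ is not critical. If $G$ is critical, one of the spares has a lower end of degree 3. This spare has at least two possible middle points, and we choose one outside the missing pair of $G$. If $G$ is not critical, route one spare arbitrarily. Now (a) holds. Route the other spare, through a different middle point if possible. If $G$ or $H$ is complete, every token has at least two possible middle points, so (b) holds.

From each critical graph delete one edge given by (a). Both graphs are now dense and not critical, so by Lemma 1 the ordinary tokens can be routed to use all remaining edges. The deleted edges are used by spares. If $G$ or $H$ is complete, nothing was deleted from it, and by (b) the spares use two disjoint edges of it a second time. ∎

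## 3. The algorithm

Put $k_2=4$ and $k_3=11$. We prove that
$$\operatorname{val}(w)\le \operatorname{val}(w-1)+k_w\qquad(w=2,3).$$

Let the input have width at most $w$. Call a point *wide* if, at the moment of its arrival, it lies in a $w$-element antichain. The last point to arrive in any $w$-element antichain is wide. Hence the points that are not wide form a poset of width at most $w-1$, and we partition them on-line into $\operatorname{val}(w-1)$ chains. It remains to partition the wide points on-line into $k=k_w$ further chains.

Add to the poset a $w$-element antichain $\bot$ below all other points and a $w$-element antichain $\top$ above all other points. The width is now exactly $w$ at all times.

For $w$-element antichains $A$ and $B$, not necessarily disjoint, write $A\sqsubseteq B$ if there is a bijection $f:A\to B$ with $a\le f(a)$ for all $a\in A$. In that case let $E(A,B)\subseteq A\times B$ be the union of all such bijections. This is a core, and it does not change when new points arrive. We need two facts.

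**(F1)** *If $A\sqsubseteq B\sqsubseteq C$, then $A\sqsubseteq C$ and $E(A,B)\,E(B,C)\subseteq E(A,C)$.* This follows by composing bijections.

**(F2)** *If $A\sqsubseteq B$, and $a\in A$ and $b\in B$ are comparable, then $a\le b$.* Otherwise $b<a\le f(a)$, although $b$ and $f(a)$ both lie in the antichain $B$.

### The invariant

We maintain a sequence of $w$-element antichains
$$\bot=A_0\sqsubseteq A_1\sqsubseteq\dots\sqsubseteq A_n=\top,$$
called *levels*, and chains $C_1,\dots,C_k$ contained in the union of the levels. The chains may overlap, and they only grow.

A chain that meets two consecutive levels $L\sqsubseteq T$ meets them in unique points $l\in L$ and $t\in T$, possibly equal. It thus defines one token $(l,t)$. The invariant is:

> For every two consecutive levels $L\sqsubseteq T$, the tokens defined by $C_1,\dots,C_k$ supply $E(L,T)$.

Initially the only levels are $\bot$ and $\top$. Take one two-element chain for each of the $w^2$ pairs in $\bot\times\top$. If $w=3$, take second copies of two disjoint ones. This gives $k_w$ chains satisfying the invariant.

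Now suppose a wide point $x$ arrives, lying in a $w$-element antichain $N$.

### Step 1: insert a level containing $x$

By Dilworth's theorem [7], a finite poset of width $w$ can be partitioned into $w$ chains. Take such a partition $D_1,\dots,D_w$ of the current poset, with $x\in D_1$. It is used in this step only.

Every $w$-element antichain $A$ has exactly one point $A(i)$ in each $D_i$. By (F2),
$$A_0(i)\le A_1(i)\le\dots\le A_n(i).$$
The new point $x$ lies in no level, and $A_0(1)<x<A_n(1)$. So there are consecutive levels $L\sqsubseteq T$ with $L(1)<x<T(1)$.

Let $M(i)$ be the median of $L(i),N(i),T(i)$ in the chain $D_i$, and let $M=\{M(1),\dots,M(w)\}$. Then $M(1)=x$, and $L(i)\le M(i)\le T(i)$ for every $i$.

The set $M$ is an antichain. Indeed, suppose that $M(i)<M(j)$. At least two of the three antichains $A\in\{L,N,T\}$ satisfy $A(i)\le M(i)$, and at least two satisfy $M(j)\le A(j)$. One of them satisfies both, which gives $A(i)<A(j)$, a contradiction.

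Thus $L\sqsubseteq M\sqsubseteq T$, and we insert $M$ as a level between $L$ and $T$.

### Step 2: extend the chains

Let $G=E(L,M)$ and $H=E(M,T)$. The tokens between $L$ and $T$ supply $E(L,T)$, so by (F1) they supply $GH$. Route them by Lemma 2. Whenever the token $(l,t)$ of a chain $C_j$ is routed through $m$, add $m$ to $C_j$.

Each $C_j$ receives at most one point $m$, and $l\le m\le t$. To see that $C_j$ remains a chain, let $p$ be one of its old points. Then $p$ is comparable to both $l$ and $t$, and lies in an old level $A$ with $A\sqsubseteq L$ or $T\sqsubseteq A$. By (F2), in the first case $p\le l\le m$, and in the second case $m\le t\le p$.

By Lemma 2, the invariant holds for the pairs $L\sqsubseteq M$ and $M\sqsubseteq T$. It persists for all other consecutive pairs because the chains only grow.

Finally, $x\in M$ is an end of some edge of the core $G$, and that edge is used by a token. Hence $x$ now lies in some $C_j$. Assign $x$ irrevocably to class $j$, for one such $j$. Class $j$ is always a subset of $C_j$, so it is a chain.

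This partitions the wide points on-line into at most $k_w$ chains. Therefore
$$\operatorname{val}(2)\le1+4=5\qquad\text{and}\qquad \operatorname{val}(3)\le5+11=16. \qquad ∎$$
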